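\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{teorema}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\ZTwo}{{\mathbb Z_2}}
\newcommand{\kk}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\tG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Rep}{\mathsf{Rep}}
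\newcommand{\RRep}{\mathsf{RRep}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\LT}[1]{L_{T(#1)}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[An Atiyah--Segal theorem for higher representations]{An Atiyah--Segal theorem for Real higher representation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an algebraic $K$-theory spectrum to the complex $n$-representations of a finite group or higher group, allowing Real structures and twists. We prove that, after localization at height $n$ and completion, this spectrum is the cohomology of the classifying space with coefficients in the $n$-fold iterated $K$-theory of $\bC$. An extension of scalars then gives the height $n$ Morava $E$-theory of the classifying space. For $n=2$ the theorem applies to all finite $2$-groups and turns the Ganter--Kapranov analogy between $2$-representations and elliptic cohomology into an isomorphism. We also show that the Klein bottle sector of Real $2$-characters has no counterpart in any Real oriented cohomology theory, which disproves a conjecture of Young.
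\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The completion theorem of Atiyah and Segal \cite{AS} computes the $K$-theory of the classifying space of a finite group $G$ from its complex representations. It also computes $KR$-theory from Real representations. Hopkins, Kuhn and Ravenel \cite{HKR} found that the Morava $E$-theory $E_n^*(BG)$ has a character theory in which commuting $n$-tuples replace group elements. This raises the question of what should replace representations.

Ganter and Kapranov \cite{GK} proposed $n$-representations. For $n=2$ these are actions of $G$ on Kapranov--Voevodsky $2$-vector spaces. Their $2$-characters, found independently by Bartlett \cite{Bar}, are functions on commuting pairs whose induction formula is the Hopkins--Kuhn--Ravenel transfer formula. Baas, Dundas and Rognes \cite{BDR} had earlier proposed the $K$-theory of $2$-vector spaces as a form of elliptic cohomology, and this spectrum was identified with $K(ku)$ in \cite{BDRR}. Higher analogues are studied by Lind, Sati and Westerland \cite{LSW}. For recent work on $2$-characters and equivariant $2$-vector bundles, see \cite{PW,Huan}.

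The Grothendieck ring of $2$-representations of a finite $2$-group is a generalized Burnside ring. This is due to Rumynin and Wendland \cite{RW} and, in the Real case, to Rumynin and Young \cite{RY}. The latter ask for an interpretation of their character theory in the elliptic cohomology of $2$-groups \cite[Problem 7.1]{RY}. Young \cite[\S 8]{Young} conjectures that Real $2$-characters, which have both a torus and a Klein bottle sector, describe a Real oriented cohomology theory.

In this paper we prove an Atiyah--Segal theorem for $n$-representations, for every $n$. The Grothendieck ring is too small for such a theorem: for a group of prime order $p$ the Burnside ring of $2$-representations has rank $2$, whereas $E_2^0(BG)$ has rank $p^2$. The remedy is to keep the intertwiners. Those between two $n$-representations form a linear $(n-1)$-category. Replacing it by its $K$-theory gives a spectral category, whose algebraic $K$-theory we denote by $K^{(n)}(BG)$. Only complex linear algebra enters the input of this construction.

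We now go through the chapters and state the main theorems. A prime $p$ is fixed throughout and $\LT n$ denotes telescopic localization at height $n$.

Chapter~\ref{sec:background} records the results from homotopy theory that we use. The essential ones are purity \cite{LMMT,CMNN}, ambidexterity \cite{CSY} and the descent theorem of Clausen, Mathew, Naumann and Noel \cite{CMNN}, as extended by Ben-Moshe, Carmeli, Schlank and Yanovski \cite{BCSY}. The descent theorem and its application to local systems of spectra \cite{BCSY2} are the closest earlier results. They start from a stable category of height $n-1$. Our contribution is to show that complex $n$-representations produce such categories, compatibly with homotopy fixed points, so that descent can be iterated from height zero.

In Chapter~\ref{sec:reps} we define a category $n\Vect$ of $n$-vector spaces and spectra $K^{(n)}(X;\rho)$. Here $X$ is a $\ZTwo$-graded space and $\rho$ is a twist, such as a class in $H^{n+1}(X;\bC^\times_\pi)$. Odd elements act anti-linearly, and the trivial grading gives the ordinary theory. Put
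\[
\kk_n=\LT n\underbrace{K(K(\cdots K}_{n}(\bC)\cdots)).
\]
Thus $\kk_1=KU^\wedge_p$ and $\kk_2=\LT2K(ku)$. Chapter~\ref{sec:descent} contains the inductive step and the following consequence.

\begin{teorema}[Theorem~\ref{thm:kunneth}]
The $T(n)$-localization of $K^{(n)}$ is a symmetric monoidal functor from $(n+1)\Vect$ to $T(n)$-local $\kk_n$-modules. It commutes with homotopy fixed points of finite $p$-groups and of finite higher $p$-groups.
\end{teorema}

In Chapter~\ref{sec:AS} we prove the main result of the paper. Write $\kk_n^\rho(X)$ for the twisted cohomology spectrum of $X$, the grading acting on $\kk_n$ by complex conjugation.

\begin{teorema}[Theorems~\ref{thm:AS} and \ref{thm:AS2}, Corollary~\ref{cor:E}]\label{intro:AS}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $n\geq1$ and let $X$ be the classifying space of a $\ZTwo$-graded finite group. More generally, $X$ may be any connected graded $\pi$-finite space whose higher homotopy groups are $p$-groups. The natural map
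\[
\LT nK^{(n)}(X;\rho)\longrightarrow \kk_n^\rho(X)
\]
is completion at the augmentation ideal of the Burnside ring of $\pi_1X$.
\item For $n=2$ and twists of $p$-power order, the same holds for every $\ZTwo$-graded finite $2$-group, using the Burnside ring of Real $2$-representations.
\item If $X$ in (i) is trivially graded, then extension of scalars along any commutative ring map from $\kk_n$ to a height $n$ Morava $E$-theory turns the completion into the twisted $E$-cohomology of $X$.
\end{enumerate}
\end{teorema}

For $n=1$ and finite groups, this is the $p$-adic form of the classical theorem. For $n=2$ it implies that the twisted $E_2$-cohomology of a $p$-group depends only on the Drinfeld centre of the associated fusion category (Corollary~\ref{cor:morita}). Ring maps as in (iii) exist by \cite{BSY}, but are not canonical. Like its model, the theorem concerns Borel cohomology. We do not identify the uncompleted spectrum with a genuine equivariant elliptic cohomology theory.

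Chapter~\ref{sec:char} treats characters. Its results are short and address the Borel version of the problem of Rumynin and Young.

\begin{teorema}[Theorems~\ref{thm:torus} and \ref{thm:klein}]
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The comparison of Theorem~\ref{intro:AS} carries induction to transfer and $2$-characters to Hopkins--Kuhn--Ravenel characters.
\item A character map on a Real oriented cohomology theory which carries transfer to Real induction vanishes on the Klein sector. Hence Young's conjecture is false.
\end{enumerate}
\end{teorema}

\section{Chromatic background}
\label{sec:background}

\subsection{Conventions}

The word category means $\infty$-category; our reference is \cite{HA}. Mapping spectra are denoted by $\hom$. A space is \emph{$\pi$-finite} if it has finitely many components, each with finitely many non-trivial homotopy groups, all finite. It is \emph{$p$-finite} if these are $p$-groups. Every finite set is $p$-finite. The symbol $\ZTwo$ denotes the group of order two.

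For $h\geq1$, let $T(h)$ be the telescope of a $v_h$-self map of a finite spectrum of type $h$. Put $T(0)=\mathbb S[1/p]$. The category of $T(h)$-local spectra is $\Sp_{T(h)}$. Its objects are $T(k)$-acyclic for $k>h$.

We write $K$ for connective algebraic $K$-theory of small idempotent complete stable categories. It is lax symmetric monoidal \cite{BGT} and commutes with filtered colimits. For $n\geq1$, the functor $\LT nK$ carries Verdier sequences, up to idempotent completion, to fibre sequences.

\subsection{Known results}

Call a category \emph{$p$-semiadditive} if it is $p$-typically $\infty$-semiadditive: it has limits and colimits over $p$-finite spaces and the norm maps identify them.

\begin{Thm}\label{thm:known}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \textup{(Ambidexterity \cite{CSY}.)} The category $\Sp_{T(h)}$ is $p$-semiadditive. In particular, its $p$-finite limits commute with all colimits. A functor between $p$-semiadditive categories which preserves $p$-finite colimits preserves $p$-finite limits. For $h\geq1$ the corresponding statements hold for all $\pi$-finite spaces.
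\item \textup{(Purity \cite{LMMT,CMNN}.)} Let $n\geq1$ and let $\cC\to\cC'$ be an exact functor whose image generates $\cC'$ as a thick subcategory. If it is a $T(n-1)\oplus T(n)$-equivalence on mapping spectra, then $\LT nK(\cC)\simeq\LT nK(\cC')$.
\item \textup{(Descent \cite{CMNN}, \cite[Theorem A]{BCSY}.)} The functor $\LT{h+1}K$ preserves $p$-finite limits of small idempotent complete stable categories whose mapping spectra are $T(0)\oplus\dots\oplus T(h)$-local.
\item \textup{(Redshift and Nullstellensatz \cite{BSY}.)} Let $R$ be a commutative ring spectrum with $\LT hR\neq0$, rational if $h=0$. Then $\LT{h+1}K(R)\neq0$. If $h\geq1$, then $R$ admits a commutative ring map to the height $h$ Morava $E$-theory of some algebraically closed field.
\end{enumerate}
\end{Thm}

Purity is stated in \cite{LMMT} for ring spectra. The above form follows by writing $\cC$ as the filtered union of its thick subcategories with one generator.

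\subsection{Atomic generators}

Let $\cD$ be a presentable stable category with $T(h)$-local mapping spectra. An object $M$ is \emph{atomic} if $\hom(M,-):\cD\to\Sp_{T(h)}$ preserves colimits. Atomic objects form a thick subcategory. By ambidexterity, it is closed under $p$-finite colimits. A set of objects \emph{generates} $\cD$ if the functors which it corepresents jointly detect zero.

The next lemma is a variant of the passage to monochromatic categories in \cite{BCSY}.

\begin{Lem}\label{lem:generators}
Let $\cA\subset\cA'\subset\cD$ be small thick subcategories of atomic objects. If $\cA$ generates $\cD$, then $\LT{h+1}K(\cA)\simeq\LT{h+1}K(\cA')$.
\end{Lem}

\begin{proof}
Choose a finite spectrum $Z$ of type $h$, with $Z=\mathbb S$ if $h=0$. Its localization is a compact generator of $\Sp_{T(h)}$. Since
\[
\hom(M\otimes Z,N)=\hom(Z,\hom(M,N)),
\]
the object $M\otimes Z$ is compact whenever $M$ is atomic, and the objects $M\otimes Z$ with $M\in\cA$ generate $\cD$. Every compact object therefore lies in the thick subcategory which they generate, and hence in $\cA$.

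It follows that $M'\otimes Z$ vanishes in $\cA'/\cA$ for every $M'\in\cA'$. The mapping spectra of $\cA'/\cA$ are thus annihilated by the dual of $Z$, so are both $T(h)$- and $T(h+1)$-acyclic. Purity, applied to the functor to the zero category, gives $\LT{h+1}K(\cA'/\cA)=0$.
\end{proof}

\section{Higher representations and their \texorpdfstring{$K$}{K}-theory}
\label{sec:reps}

\subsection{Closed modules}

Let $\Cat_p$ be the category of small categories with $p$-finite colimits and functors which preserve them. It is presentably symmetric monoidal \cite[\S4.8]{HA} and its limits are those of the underlying categories. It is $p$-semiadditive; this is the $p$-typical form of a theorem of Harpaz \cite[Proposition 5.26]{Harpaz}, see \cite{BM}. The same statements hold for the category $\Mod_\cV$ of modules over a commutative algebra $\cV$ in $\Cat_p$, because the forgetful functor is conservative and preserves limits and colimits.

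We call $\cV$ \emph{rigid} if all of its objects are dualizable. In this case $\cV\simeq\cV^{\mathrm{op}}$, so $\cV$ also has $p$-finite limits. A module $\cM$ is \emph{closed} if each functor $-\otimes m:\cV\to\cM$ has a right adjoint $[m,-]$. By adjunction, $[-,m']$ carries $p$-finite colimits to limits.

\begin{Lem}\label{lem:closed}
Let $\cV$ be rigid, $X$ a $p$-finite space and $\cM:X\to\Mod_\cV$ a diagram.
\begin{enumerate}[label=(\roman*)]
\item If each $\cM_x$ is closed, then so is $\lim_X\cM$, and $[M,N]=\lim_x[M_x,N_x]$.
\item If each $\cM_x$ is dualizable, then so is $\colim_X\cM$, with dual $\lim_X\cM^\vee$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), we have $\Map(v\otimes M,N)=\lim_x\Map(v,[M_x,N_x])$. For (ii), the internal mapping object from $\colim_X\cM$ to $\cN$ is $\lim_x(\cM_x^\vee\otimes_\cV\cN)$. The functor $-\otimes_\cV\cN$ preserves colimits and hence $p$-finite limits. The canonical map from $(\lim_X\cM^\vee)\otimes_\cV\cN$ to this object is therefore an equivalence.
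\end{proof}

\subsection{Higher vector spaces}

\begin{Def}
Let $1\Vect=\Vect$ be the category of finite dimensional complex vector spaces. Let $(n+1)\Vect$ be the smallest full subcategory of $\Mod_{n\Vect}$ which contains the unit $n\Vect$ and is closed under $p$-finite colimits.
\end{Def}

This subcategory is essentially small and closed under tensor products and $p$-finite limits. By Lemma~\ref{lem:closed} and induction, it is a rigid commutative algebra in $\Cat_p$ whose objects are closed modules. Its objects are linear $n$-categories, the higher morphisms being recorded by the objects $[m,m']\in n\Vect$. For $n\geq3$ the category $n\Vect$ depends on $p$. It always contains the finite direct sums of the unit, which are the Kapranov--Voevodsky $n$-vector spaces.

\begin{Ex}\label{ex:2Vect}
Consider a diagram of finite semisimple $\bC$-linear categories over a connected $\pi$-finite space. The group $\pi_2$ acts on each simple object by a character. The limit is the $\pi_1$-equivariantization of the summand on which this character is trivial, so is again finite semisimple. Hence $2\Vect$ consists of the finite semisimple categories, linear functors and natural isomorphisms. Like $\Vect$, it has all $\pi$-finite limits.
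\end{Ex}

\subsection{Real \texorpdfstring{$n$}{n}-representations}
\label{sec:realreps}

Complex conjugation defines a $\ZTwo$-action on $\Vect$, and so on each $n\Vect$. A \emph{graded space} is a space with a map $\pi:X\to B\ZTwo$. Maps of graded spaces are maps over $B\ZTwo$.

\begin{Def}
The category of Real $n$-representations of a graded space $X$ is
\[
n\RRep(X)=\lim_X n\Vect,
\]
the limit of the local system obtained from conjugation via $\pi$.
\end{Def}

This is a rigid commutative algebra in $\Cat_p$, with pointwise operations. For the trivial grading it is $n\Rep(X)=\Fun(X,n\Vect)$. If $f:Y\to X$ has $p$-finite fibres, then $f^*$ has a right adjoint $f_*$, computed by limits over the fibres. For $n\leq2$ it suffices that the fibres be $\pi$-finite. Rigidity gives the projection formula $f_*f^*\simeq f_*1\otimes-$. For a finite covering, $f_*$ is induction and is also left adjoint to $f^*$.

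A \emph{twist} is an object $\rho\in(n+1)\RRep(X)$. Its category of sections $\rho^{hX}=\lim_x\rho_x$ is the category of $\rho$-twisted Real $n$-representations. It is a closed module over $n\RRep(X)$, with $[M,N]_x=[M_x,N_x]$. We have $1^{hX}=n\RRep(X)$. Being a limit, the functor
\begin{equation}\label{eq:sections}
(-)^{hX}:(n+1)\RRep(X)\longrightarrow\Mod_{n\RRep(X)}
\end{equation}
is lax symmetric monoidal and preserves $p$-finite limits.

The loop space of the Picard space of $(n+1)\Vect$ is the Picard space of $n\Vect$. Its $n$-connected cover is therefore $B^{n+1}\bC^\times$. In this way a class in $H^{n+1}(X;\bC^\times_\pi)$ defines an invertible twist. The subscript indicates that odd loops act by conjugation.

\begin{Ex}
Let $X=B\tG$ for a graded finite $2$-group $\tG$. Objects of $2\RRep(X)$ are actions of $\tG$ on $2$-vector spaces in which odd elements act anti-linearly. Denote their Grothendieck ring by $\bB(X)$. An indecomposable object permutes the simple objects transitively, so is induced from a class in $H^2(Y;\bC_\pi^\times)$ for a connected covering $Y\to X$. In particular, $\bB(X)$ is a finitely generated abelian group. The contravariant theory of \cite{RY} is classified by the same data, since conjugation and inversion agree on roots of unity.
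\end{Ex}

\subsection{Change of enrichment}

Let $\cV$ be rigid and let $F:\cV\to\Sp$ be a lax symmetric monoidal functor. For a small category $\cM$, put $\cP(\cM)=\Fun(\cM^{\mathrm{op}},\Sp)$ and $y(m)=\Sigma^\infty_+\Map(-,m)$. The construction $\cP$ is symmetric monoidal. The functor $A_F=F((-)^\vee)$ is a commutative algebra in $\cP(\cV)$ under Day convolution. If $\cM$ is a $\cV$-module, then the category of $A_F$-modules in $\cP(\cM)$ is compactly generated by the objects
\[
u(m)=A_F\otimes y(m),\qquad m\in\cM.
\]
Let $\Perf_F(\cM)$ be its subcategory of compact objects and put
\[
K_F(\cM)=K(\Perf_F(\cM)).
\]
Each step of this construction is lax symmetric monoidal in $\cM$ and functorial for all $\cV$-linear functors. It is also functorial in the pair $(\cV,F)$. Indeed, a symmetric monoidal functor $\phi:\cV\to\cV'$ and a monoidal transformation $F\to F'\phi$ give an algebra map $\phi_!A_F\to A_{F'}$.

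\begin{Lem}\label{lem:hom}
If $\cM$ is closed, then there is an equivalence
\[
F([m,m'])\simeq\hom(u(m),u(m')),
\]
natural in $m,m'$ and compatible with $\cV$-linear functors.
\end{Lem}

\begin{proof}
Put $w=[m,m']$. Evaluation corresponds to a map $m\to w^\vee\otimes m'$. For any $A\in\cP(\cV)$ it induces a natural map
\[
A(w^\vee)\longrightarrow(A\otimes y(m'))(m).
\]
Both sides preserve colimits in $A$. For $A=y(v)$ the map comes from the equivalences
\[
\Map(w^\vee,v)\simeq\Map(v^\vee,w)\simeq\Map(m,v\otimes m').
\]
It is therefore always an equivalence. Now take $A=A_F$.
\end{proof}

\subsection{Iterated \texorpdfstring{$K$}{K}-theory}

Let $F_0^X:1\RRep(X)\to\Sp$ send a local system to the Eilenberg--Mac Lane spectrum of its invariant sections. Define lax symmetric monoidal functors
\[
F_n^X:(n+1)\RRep(X)\longrightarrow\Sp,\qquad F_n^X(\rho)=K_{F^X_{n-1}}(\rho^{hX}).
\]
They are functorial in $X$: a map $f:Y\to X$ induces monoidal transformations $F_n^X\to F_n^Yf^*$. We omit the superscript when $X$ is a point.

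\begin{Def}
The $K$-theory of $\rho$-twisted Real $n$-representations is $K^{(n)}(X;\rho)=F^X_n(\rho)$. It is a module over the commutative ring spectrum $K^{(n)}(X)=K^{(n)}(X;1)$.
\end{Def}

By Lemma~\ref{lem:hom}, $K^{(1)}(BG)$ is the Quillen $K$-theory of the category of Real representations. Likewise, $K^{(2)}(B\tG)$ is the $K$-theory of the spectral category whose objects are Real $2$-representations and whose mapping spectra are the $K$-theories of the categories of intertwining functors.

We have the following form of Shapiro's Lemma.

\begin{Lem}\label{lem:shapiro}
Let $f:Y\to X$ have $p$-finite fibres and let $\sigma\in(n+1)\RRep(Y)$. The composition
\[
F_n^X(f_*\sigma)\longrightarrow F_n^Y(f^*f_*\sigma)\longrightarrow F_n^Y(\sigma)
\]
is an equivalence. For $n\leq1$ it suffices that the fibres be $\pi$-finite.
\end{Lem}

\begin{proof}
This is clear for $n=0$. In general $(f_*\sigma)^{hX}=\sigma^{hY}$, with $n\RRep(X)$ acting through $f^*$. If $[M,N]$ is the internal mapping object over $n\RRep(Y)$, then that over $n\RRep(X)$ is $f_*[M,N]$. By Lemma~\ref{lem:hom} and induction, the functor
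\[
\Perf_{F^X_{n-1}}(\sigma^{hY})\longrightarrow\Perf_{F^Y_{n-1}}(\sigma^{hY})
\]
is fully faithful on generators. It is surjective on generators, so is an equivalence.
\end{proof}

\section{Descent for iterated \texorpdfstring{$K$}{K}-theory}
\label{sec:descent}

\subsection{Change of enrichment and homotopy fixed points}

The following condition is the one which propagates from $n$ to $n+1$.

\begin{Def}
Let $\cV$ be rigid. A lax symmetric monoidal functor $F:\cV\to\Sp$ has level $h$ if $F(1)$ is $T(k)$-acyclic for all $k>h$ and $\LT hF$ preserves $p$-finite limits.
\end{Def}

Fix $F$ of level $h$. For a closed module $\cM$, let $\cD(\cM)$ be the $T(h)$-localization of the category of $A_F$-modules in $\cP(\cM)$. Equivalently, it is the category of exact functors $\Perf_F(\cM)^{\mathrm{op}}\to\Sp_{T(h)}$, the localization being performed objectwise. Let $\hat u(m)\in\cD(\cM)$ be the image of $u(m)$. It corepresents evaluation at $u(m)$. The objects $\hat u(m)$ are thus atomic generators, and
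\begin{equation}\label{eq:hom}
\hom(\hat u(m),\hat u(m'))\simeq\LT hF([m,m']).
\end{equation}

\begin{Lem}\label{lem:colimits}
The functor $\hat u:\cM\to\cD(\cM)$ preserves $p$-finite colimits.
\end{Lem}

\begin{proof}
Let $m=\colim_x m_x$ be such a colimit. We must show that
\[
\hom(\hat u(m),N)\longrightarrow\lim_x\hom(\hat u(m_x),N)
\]
is an equivalence for all $N$. Both sides preserve colimits in $N$, the right one by ambidexterity. We may thus take $N=\hat u(m')$. By \eqref{eq:hom}, the map becomes
\[
\LT hF\big(\lim_x[m_x,m']\big)\longrightarrow\lim_x\LT hF([m_x,m']),
\]
which is an equivalence because $F$ has level $h$.
\end{proof}

\begin{Prop}\label{prop:fixed}
Let $X$ be $p$-finite and let $\cM:X\to\Mod_\cV$ be a diagram of closed modules. The canonical functor
\[
\Phi:\cD\big(\lim_X\cM\big)\longrightarrow\lim_x\cD(\cM_x)
\]
is an equivalence.
\end{Prop}

\begin{proof}
The functor $\Phi$ preserves colimits and sends $\hat u(M)$ to $(\hat u(M_x))_x$. Colimits in the target are pointwise and
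\[
\hom(\Phi\hat u(M),N)=\lim_x\hom(\hat u(M_x),N_x).
\]
Hence $\Phi\hat u(M)$ is atomic, by ambidexterity. By Lemma~\ref{lem:closed} and \eqref{eq:hom}, the effect of $\Phi$ on mapping spectra between generators is the equivalence
\[
\LT hF\big(\lim_x[M_x,M'_x]\big)\longrightarrow\lim_x\LT hF([M_x,M'_x]).
\]
By atomicity, $\hom(\hat u(M),N)\to\hom(\Phi\hat u(M),\Phi N)$ is then an equivalence for every $N$. Taking colimits in the first variable shows that $\Phi$ is fully faithful.

It remains to see that the image generates. Fix $x\in X$. On both $\lim_X\cM$ and the target of $\Phi$, evaluation at $x$ has a left adjoint $x_!$, given by
\[
(x_!m)_{x'}=\colim_{\gamma:x\to x'}\gamma(m).
\]
The colimit is over a path space of $X$, which is $p$-finite. Lemma~\ref{lem:colimits} gives $\Phi\hat u(x_!m)\simeq x_!\hat u(m)$. The objects $x_!\hat u(m)$ generate, since $\hom(x_!\hat u(m),N)=\hom(\hat u(m),N_x)$.
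\end{proof}

\subsection{Raising the level}

Let $\cA(\cM)\subset\cD(\cM)$ be the thick subcategory generated by the objects $\hat u(m)$. The functor $\Perf_F(\cM)\to\cA(\cM)$ is $T(h)$-localization on mapping spectra. Those of the source are $F(1)$-modules and those of the target are $T(h)$-local, so all are $T(h+1)$-acyclic. Purity gives
\begin{equation}\label{eq:purity}
\LT{h+1}K_F(\cM)\simeq\LT{h+1}K(\cA(\cM)).
\end{equation}

\begin{Thm}\label{thm:level}
Let $F$ have level $h$. Then $K_F(\cV)$ is $T(k)$-acyclic for $k>h+1$, and $\LT{h+1}K_F$ preserves $p$-finite limits of closed $\cV$-modules.
\end{Thm}

\begin{proof}
For $k>h+1$ the mapping spectra of $\Perf_F(\cV)$ are $T(k-1)\oplus T(k)$-acyclic. The first statement follows from purity.

Let $\cM$ be a diagram as in Proposition~\ref{prop:fixed}. The equivalence $\Phi$ gives inclusions of thick subcategories
\[
\cA\big(\lim_X\cM\big)\ \subset\ \lim_x\cA(\cM_x)\ \subset\ \lim_x\cD(\cM_x).
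\]
The first generates the third. Objects of the second are pointwise atomic, hence atomic by ambidexterity. Lemma~\ref{lem:generators} and Theorem~\ref{thm:known}(iii) show, respectively, that the two maps
\[
\LT{h+1}K\big(\cA(\lim_X\cM)\big)\to\LT{h+1}K\big(\lim_x\cA(\cM_x)\big)\to\lim_x\LT{h+1}K(\cA(\cM_x))
\]
are equivalences. We conclude by \eqref{eq:purity}.
\end{proof}

\begin{Cor}\label{cor:level}
For every graded space $X$ and $n\geq0$, the functor $F_n^X$ has level $n$.
\end{Cor}

\begin{proof}
The functor $F_0^X$ takes rational values. It has level $0$ because a $p$-finite space has no higher cohomology with rational local coefficients. The inductive step is Theorem~\ref{thm:level}, combined with the properties of \eqref{eq:sections}.
\end{proof}

\subsection{Coefficients and the K\"unneth formula}

The object $u(1)\in\Perf_{F_{n-1}}(n\Vect)$ has endomorphism ring $F_{n-1}(1)$. This gives a commutative ring map $K(F_{n-1}(1))\to F_n(1)$. Iterating, we obtain a ring map $\kk_n\to\LT nF_n(1)$ which is equivariant for conjugation.

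\begin{Thm}\label{thm:kunneth}
Let $n\geq1$. The map $\kk_n\to\LT nF_n(1)$ is an equivalence, and
\[
\LT nF_n:(n+1)\Vect\longrightarrow\Mod_{\kk_n}(\Sp_{T(n)})
\]
is symmetric monoidal and preserves $p$-finite limits. In particular, its values are dualizable.
\end{Thm}

\begin{proof}
Every object of $n\Vect$ is built from the unit by $p$-finite colimits. By Lemma~\ref{lem:colimits}, the single object $\hat u(1)$ generates $\cD(n\Vect)$. Lemma~\ref{lem:generators} and purity show that $K(F_{n-1}(1))\to F_n(1)$ is a $T(n)$-equivalence. By induction, the map from the $(n-1)$-fold iterated $K$-theory of $\bC$ to $F_{n-1}(1)$ is a $T(n-1)$-equivalence. Both rings are $T(n)$-acyclic, by repeated use of purity. A further application of purity proves the first claim.

The functor is lax symmetric monoidal, and preserves $p$-finite limits by Corollary~\ref{cor:level}. Fix $\cN$ and consider those $\cM$ for which
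\[
\LT n\big(\LT nF_n(\cM)\otimes_{\kk_n}\LT nF_n(\cN)\big)\longrightarrow\LT nF_n(\cM\otimes\cN)
\]
is an equivalence. They include the unit. They are closed under $p$-finite limits, which both tensor products preserve by ambidexterity. Since $p$-finite limits and colimits agree in $(n+1)\Vect$, they exhaust this category.
\end{proof}

The map $K(\bC)\to ku$ is a $p$-adic equivalence \cite{Suslin}. Hence $\kk_1=KU_p^\wedge$ and, by purity, $\kk_2=\LT2K(ku)=\LT2K(KU)$.

\section{The completion theorem}
\label{sec:AS}

\subsection{The Atiyah--Segal map}

Let $n\geq1$ and let $\rho$ be a twist on a graded space $X$. The spectra $\LT nK^{(n)}(x;\rho_x)$, $x\in X$, form a local system. Denote its limit by $\kk^\rho_n(X)$. For $\rho=1$, Theorem~\ref{thm:kunneth} identifies the limit with the cohomology spectrum $\kk_n(X)$ of $X$, where odd loops act on $\kk_n$ by conjugation. Restriction to points defines a map
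\[
\AS:\LT nK^{(n)}(X;\rho)\longrightarrow\kk_n^\rho(X).
\]
It is natural in $X$ and $\rho$ and compatible with products.

\begin{Prop}\label{prop:pfinite}
If $X$ is $p$-finite, then $\AS$ is an equivalence.
\end{Prop}

\begin{proof}
The inclusion of a point $x$ has $p$-finite fibres. The map $\rho\to\lim_{x\in X}x_*x^*\rho$ is an equivalence: at $x'$, its target is a limit over the contractible space of paths starting at $x'$. Corollary~\ref{cor:level} and Lemma~\ref{lem:shapiro} give
\[
\LT nF_n^X(\rho)\simeq\lim_x\LT nF^X_n(x_*x^*\rho)\simeq\lim_x\LT nK^{(n)}(x;\rho_x).
\]
By the triangle identity, the composition is $\AS$.
\end{proof}

A Real $n$-representation $\sigma$ has a class $[\sigma]=[u(\sigma)]\in\pi_0\LT nK^{(n)}(X)$. Tensoring with $\sigma$ induces multiplication by $[\sigma]$. The class is multiplicative in $\sigma$, and additive by Lemma~\ref{lem:colimits} and \eqref{eq:purity}.

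Let $f:Y\to X$ be a finite covering. The counit $\epsilon:f_*f^*\rho\to\rho$ is the direct sum over the fibres. On sections it is the induction functor. Using Lemma~\ref{lem:shapiro}, it gives a map
\[
\Ind:K^{(n)}(Y;f^*\rho)\simeq K^{(n)}(X;f_*f^*\rho)\longrightarrow K^{(n)}(X;\rho).
\]
By the projection formula, $\Ind\circ\Res$ is multiplication by $[f_*1]$.

\begin{Lem}\label{lem:transfer}
We have $\AS\circ\Ind\simeq\tr\circ\AS$, where $\tr$ is the transfer along $f$.
\end{Lem}

\begin{proof}
Let $\mathcal L$ be the local system of spectra associated to $\rho$. As $\LT nF_n$ preserves finite products, the local system associated to $f_*f^*\rho$ is $f_*f^*\mathcal L$, and $\epsilon$ induces the fibrewise sum $f_*f^*\mathcal L\to\mathcal L$. The limit of this map over $X$ is the transfer. Now use the naturality of $\AS$ with respect to $\epsilon$.
\end{proof}

\subsection{Finite groups and higher groups}

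Let $X$ be connected and $\pi$-finite, with fundamental group $G$. Let $X_P\to X$ be the covering which corresponds to a Sylow $p$-subgroup $P\leq G$. Permutation $n$-representations make $\pi_*\LT nK^{(n)}(X;\rho)$ a module over the $p$-completed Burnside ring $A(G)^\wedge_p$.

This ring is a finite product of local rings. One factor is detected by the marks at $p$-subgroups; it is the completion at the augmentation ideal. The marks of $b=[G/P]$ are prime to $p$ at $p$-subgroups and zero at all other subgroups. Thus $b$ is a unit in this factor and zero in the others. Completing a module, by which we mean passing to this factor, amounts to inverting $b$.

\begin{Thm}\label{thm:AS}
Let $X$ be a connected graded $\pi$-finite space such that $\pi_kX$ is a $p$-group for all $k\geq2$. For every $n\geq1$ and every twist $\rho$, the map $\AS$ induces an equivalence
\[
\big(\LT nK^{(n)}(X;\rho)\big)[b^{-1}]\xrightarrow{\ \sim\ }\kk_n^\rho(X).
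\]
\end{Thm}

\begin{proof}
The image of $b$ in $\pi_0\kk_n(X)$ restricts to the unit $|G:P|$ at each point, so is a unit. Hence $b$ acts invertibly on the target. The space $X_P$ is $p$-finite, so Proposition~\ref{prop:pfinite} applies to it.

Suppose that a homotopy class $z$ satisfies $\AS(z)=0$. Then its restriction to $X_P$ vanishes and $bz=\Ind\Res z=0$. Conversely, let $w\in\pi_*\kk_n^\rho(X)$ and write $\Res w=\AS(z')$ on $X_P$. Lemma~\ref{lem:transfer} gives
\[
\AS(\Ind z')=\tr\Res w=\tr(1)w=bw.
\]
The kernel and cokernel of $\AS$ on homotopy groups are therefore annihilated by $b$.
\end{proof}

\subsection{Finite \texorpdfstring{$2$}{2}-groups}

For $n=2$ the hypothesis on higher homotopy groups can be removed by using the Burnside ring of $2$-representations. Let $\dim:\bB(X)\to\bZ$ count the simple objects of the underlying $2$-vector space and put $\fm=\dim^{-1}(p\bZ)$. Since $\bB(X)$ is finite over $\bZ$, the localization of $\bB(X)^\wedge_p$ at $\fm$ is a direct factor, namely the completion at $\ker(\dim)$.

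\begin{Thm}\label{thm:AS2}
Let $X$ be the classifying space of a graded finite $2$-group and let $\alpha\in H^3(X;\bC^\times_\pi)$ have $p$-power order. The map $\AS$ induces an isomorphism
\[
\big(\pi_*\LT2K^{(2)}(X;\alpha)\big)_\fm\xrightarrow{\ \sim\ }\pi_*\kk_2^\alpha(X).
\]
\end{Thm}

\begin{proof}
Elements outside $\fm$ restrict to units at each point, so act invertibly on the target.

Let $C$ be the prime-to-$p$ part of $\pi_2X$ and let $q:X\to X'$ be the quotient by $C$. Its fibre $K(C,2)$ is $p$-locally stably contractible. Thus $\alpha=q^*\alpha'$ for some $\alpha'$, and $q^*:\kk_2^{\alpha'}(X')\to\kk_2^\alpha(X)$ is an equivalence. Theorem~\ref{thm:AS} applies to $X'$. As $b\notin\fm$, surjectivity follows by naturality.

For injectivity, put $Y=X'_P$, a $p$-finite space. The fibration $X_P\to Y$ has a section, because its obstruction lies in $H^3(Y;C)=0$. We obtain a map $f:Y\to X$ whose fibre is a disjoint union of $|G:P|$ copies of $BC$. By Example~\ref{ex:2Vect}, the Real $2$-representation $f_*1$ exists. Its underlying category is that of local systems on the fibre, so
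\[
\dim f_*1=|G:P|\cdot|C|
\]
and $[f_*1]\notin\fm$. Likewise, restriction $\alpha^{hX}\to(f^*\alpha)^{hY}$ has a right adjoint $f_*$, computed fibrewise, with $f_*f^*\simeq f_*1\otimes-$. It is linear over $2\RRep(X)$ by rigidity. Lemmas~\ref{lem:hom} and \ref{lem:shapiro}, the latter for $n=1$, identify $K^{(2)}(Y;f^*\alpha)$ with $K_{F_1^X}((f^*\alpha)^{hY})$. Multiplication by $[f_*1]$ therefore factors through restriction to $Y$. If $\AS(z)=0$, then $f^*z=0$ by Proposition~\ref{prop:pfinite}, and hence $[f_*1]z=0$.
\end{proof}

\begin{Ex}
The completion cannot be omitted. Let $X=K(\bZ/\ell,2)$ for a prime $\ell\neq p$. Then $2\Rep(X)$ is a product of $\ell$ copies of $2\Vect$, so $\LT2K^{(2)}(X)$ is free of rank $\ell$ over $\kk_2$. On the other hand, $\kk_2(X)=\kk_2$.
\end{Ex}

\subsection{Morava \texorpdfstring{$E$}{E}-theory}

By Theorem~\ref{thm:known}(iv), the ring $\kk_n$ is non-zero and admits a commutative ring map $\varphi:\kk_n\to E$ to a Morava $E$-theory of height $n$. Fix one, and write $E\,\widehat\otimes\,-$ for $T(n)$-local extension of scalars. For trivially graded $X$, let $E^\rho(X)$ be the limit of the local system $x\mapsto E\,\widehat\otimes\,\LT nF_n(\rho_x)$. When $\rho=1$, its homotopy groups are $E^{-*}(X)$.

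\begin{Cor}\label{cor:E}
Let $X$ be trivially graded and as in Theorem~\ref{thm:AS}. There is an equivalence
\[
E\,\widehat\otimes\,\big(\LT nK^{(n)}(X;\rho)\big)[b^{-1}]\simeq E^\rho(X),
\]
of commutative ring spectra if $\rho=1$. In particular, this computes $E^*(BG)$ for every finite group $G$.
\end{Cor}

\begin{proof}
Extension of scalars preserves colimits, and so $\pi$-finite limits by ambidexterity. Apply it to Theorem~\ref{thm:AS}.
\end{proof}

For a $p$-finite space, the left hand side depends only on the linear $n$-category of twisted representations. We spell this out for $n=2$. Twisted $2$-representations of $G$ are the module categories over the pointed fusion category $\Vect_G^\alpha$; see \cite{Ostrik}.

\begin{Cor}\label{cor:morita}
Let $E$ have height two. Let $G,H$ be finite $p$-groups, $\alpha\in H^3(G;\bC^\times)$ and $\beta\in H^3(H;\bC^\times)$. If $\Vect_G^\alpha$ and $\Vect_H^\beta$ have braided equivalent Drinfeld centres, then $E^\alpha(BG)\simeq E^\beta(BH)$ as $E$-modules.
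\end{Cor}

\begin{proof}
The two fusion categories are Morita equivalent \cite[Theorem 3.1]{ENO}. Tensoring with an invertible bimodule gives an equivalence $\alpha^{hBG}\simeq\beta^{hBH}$ of $2\Vect$-modules. Both are $p$-finite limits of copies of $2\Vect$, so lie in $3\Vect$. Apply $E\,\widehat\otimes\,\LT2F_2$, which preserves these limits.
\end{proof}

The module categories over any fusion category $\cC$ form a closed $2\Vect$-module. Applying $E\,\widehat\otimes\,\LT2K_{F_1}$ gives a Morita invariant $E$-module $E(\cC)$, which extends the twisted elliptic cohomology of $p$-groups.

\begin{Prob}
Decide whether $E(\cC)$ is always a perfect $E$-module, and describe it in terms of the Drinfeld centre of $\cC$.
\end{Prob}

\section{Character theory}
\label{sec:char}

\subsection{The torus sector}

Fix $\varphi:\kk_2\to E$. For a trivially graded finite $2$-group $\tG$, the construction $\sigma\mapsto\varphi\AS[\sigma]$ is a ring homomorphism
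\[
\kappa:\bB(B\tG)\longrightarrow E^0(B\tG).
\]
It commutes with all pullbacks and, by Lemma~\ref{lem:transfer}, carries induction to transfer.

We recall what we need from \cite[Theorems C and D]{HKR}. There is a field $\Omega\supset E^0$ with natural ring isomorphisms
\[
\chi^E:\Omega\otimes_{E^0}E^0(BA)\xrightarrow{\ \sim\ }\Map(A\times A,\Omega)
\]
for finite abelian $p$-groups $A$. The $E^0$-module $E^0(BA)$ is free. The character of a transfer from $H\leq A$ vanishes outside $H\times H$. The character of a class on $B\tG$ is the collection of characters of its pullbacks along maps $BA\to B\tG$. We write $\chi_\sigma$ for the $2$-character of \cite{GK}.

\begin{Thm}\label{thm:torus}
There is a field embedding $\iota:\mathbb Q(\mu_{p^\infty})\to\Omega$ with the following property. For every finite $2$-group $\tG$, every $2$-representation $\sigma$ and every map $t:BA\to B\tG$ with $A$ a finite abelian $p$-group,
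\[
\chi^E(t^*\kappa(\sigma))=\iota\circ\chi_{t^*\sigma}.
\]
\end{Thm}

\begin{proof}
By naturality, it suffices to treat $\tG=A=(\bZ/N)^2$, with $N$ a power of $p$, and to evaluate at the standard generators $(g,h)$. Both sides vanish on $2$-representations induced from proper subgroups; for the right hand side, see \cite[\S7]{GK}. This leaves the one dimensional $2$-representations $\theta\in H^2(A;\bC^\times)$.

The value $\chi_\theta(g,h)$ is the commutator of the cocycle $\theta$, and identifies $H^2(A;\bC^\times)$ with $\mu_N(\bC)$. The assignment $\theta\mapsto\chi^E(\kappa(\theta))(g,h)$ is thus a homomorphism $\iota_N:\mu_N(\bC)\to\Omega^\times$. Inflation to $(\bZ/pN)^2$ preserves both values, so the $\iota_N$ assemble to a homomorphism on $\mu_{p^\infty}(\bC)$. If it is injective, then it extends to the required embedding. It remains to prove that $\iota_p$ is non-trivial.

Suppose otherwise and take $A=(\bZ/p)^2$ and $\theta\neq1$. Every pair in $A$ is the image of $(g,h)$ under an endomorphism. Hence $\kappa(\theta)$ has constant character $1$, and $\kappa(\theta)=\kappa(1)$. By Corollary~\ref{cor:E} and Lemma~\ref{lem:shapiro}, the classes of $\theta$ and $1$ agree in
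\[
\pi_0\big(E\,\widehat\otimes\,\LT2F_2(2\Rep(BA))\big).
\]
Equivariantization $2\Rep(BA)\to2\Vect$ is a morphism in $3\Vect$, so induces a homomorphism from this group to $E^0$. It sends the class of $1$ to the number $p^2$ of irreducible representations of $A$. It sends the class of $\theta$ to the number of irreducible $\theta$-projective representations, which is $1$. This is a contradiction.
\end{proof}

At the prime $2$, the usual Real structure on $E$ is the involution $\psi$ induced by the inverse of the formal group \cite{HK,HS}. It is not the Real structure which comes from $2$-representations.

\begin{Cor}
Let $c$ be complex conjugation on $\kk_2$. No commutative ring map $\varphi:\kk_2\to E$ satisfies $\varphi c\simeq\psi\varphi$.
\end{Cor}

\begin{proof}
Let $\theta$ generate $H^2(A;\bC^\times)$, where $A=(\bZ/p^2)^2$. The involution $\psi$ fixes $E^0$ and sends the Euler class of a line bundle to that of its dual. It therefore acts on $E^0(BA)$ as pullback along $-1:A\to A$, which fixes $\kappa(\theta)$. Conjugation sends $\theta$ to $\theta^{-1}$. Equivariance would give $\kappa(\theta^2)=1$, contradicting Theorem~\ref{thm:torus}.
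\end{proof}

\subsection{The Klein sector}

Let $G$ be a graded finite group with even subgroup $G_0$. A \emph{Klein pair} consists of $g\in G_0$ and $f\in G\setminus G_0$ with $fg^{-1}f^{-1}=g$. The trivial Real $2$-representation has character $1$ at every Klein pair. By the induction formula \cite[\S7]{Young}, \cite[\S7.3]{RY}, a character induced from $H$ vanishes at $(g,f)$ unless $H$ contains a conjugate of $\langle g,f\rangle$.

Young's conjecture \cite[Introduction and \S8]{Young} predicts a Real oriented theory whose value on the double cover $BG_0\to BG$ is described by Real $2$-class functions, with transfers given by this formula. For a spectrum $R$ with $\ZTwo$-action, that value is $R^0_\pi(BG)=\pi_0R^{hG}$.

\begin{Thm}\label{thm:klein}
Let $(g,f)$ be a Klein pair. Let $\chi$ be an additive map from $R^0_\pi(BG)$ to a rational vector space which vanishes on transfers from all subgroups containing no conjugate of $\langle g,f\rangle$. Then $\chi=0$ in each of the following cases.
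\begin{enumerate}[label=(\roman*)]
\item $R$ is a Real oriented ring spectrum.
\item $R=\kk_2$, with complex conjugation.
\item The underlying spectrum of $R$ is $E_n$-local for some $n$, and $g^2\neq e$.
\end{enumerate}
\end{Thm}

\begin{proof}
In the first two cases we claim that $\tr(1)=2$ in $\pi_0R^{h\ZTwo}$. Granting this, $2x=\tr_{G_0}^G\Res x$ for every $x$. Since $G_0$ contains no conjugate of $f$, we get $\chi(x)=0$.

In case (i), the orientation gives a unital map from the Real bordism spectrum $M\mathbb R$. Restriction $\pi_0^{\ZTwo}M\mathbb R\to\pi_0MU$ is an isomorphism \cite{HK} and sends $\tr(1)$ to $2$. The claim follows. In case (ii), $\tr(1)$ is the image of the class of the $KO$-module $KU$ under $K(KO)\to K(KU)^{h\ZTwo}$. Wood's cofibre sequence $\Sigma KO\to KO\to KU$ shows that this class is $2$.

In case (iii), the Borel $G$-spectrum of $R$ is a module over that of the $E_n$-local sphere. The latter is nilpotent for the family of abelian subgroups, by Mathew, Naumann and Noel \cite{MNN}. Their Artin induction theorem then says that $R^0_\pi(BG)[1/|G|]$ is spanned by transfers from abelian subgroups. As $g^2\neq e$, the group $\langle g,f\rangle$ is not abelian. Hence $\chi$ vanishes on all of these transfers.
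\end{proof}

Case (i) disproves the conjecture. Case (iii) shows that dropping the orientation does not repair it: no involution on Morava $E$-theory sees the whole Klein sector. By case (ii), Real $2$-representations lose this sector in the passage to the cohomology theory of Theorem~\ref{thm:AS2}.

\section*{List of Symbols}
\footnotesize
\begin{description}
\item[$\AS$] the Atiyah--Segal map
\item[$\bB(X)$] the Burnside ring of Real $2$-representations
\item[$\cD(\cM)$, $\cA(\cM)$] the $T(h)$-local category attached to $\cM$, and its thick subcategory generated by $\cM$
\item[$K_F$] $K$-theory after change of enrichment along $F$
\item[$K^{(n)}(X;\rho)=F_n^X(\rho)$] the $K$-theory of $\rho$-twisted Real $n$-representations
\item[$\kk_n$] the $T(n)$-localized $n$-fold iterated $K$-theory of $\bC$
\item[$n\Vect$] the category of $n$-vector spaces
\item[$n\RRep(X)$] the category of Real $n$-representations of a graded space $X$
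\item[$\kappa$] the homomorphism from the Burnside ring to Morava $E$-theory
\end{description}

\end{document}
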